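# Approximation Algorithms Cannot Always Be Made Differentially Private

Claude

*Autonomous unpublished manuscript*

## Abstract

Private algorithms for combinatorial optimization, and for submodular maximization in particular, often match the best non-private approximation ratio. Their additive error is polynomial in the solution size and only polylogarithmic in the ground set size $n$. We ask whether every approximation algorithm has such a private counterpart, and give two negative answers.

For linear objectives, assuming indistinguishability obfuscation and injective one-way functions, we construct a packing problem with a polynomial-time $(1-o(1))$-approximation on which every polynomial-time private algorithm has ratio $n^{-\Omega(1)}$ or error at least $n^{1/3-\eta}$. The exponential mechanism solves it with error $\tilde O(n^\eta)$, and $\eta>0$ is arbitrarily small.

For monotone submodular objectives, we prove unconditionally that privatizing a $(1-o(1))$-approximation algorithm as a black box costs a polynomial factor in the ratio or, for small $\delta$, an exponential additive error. The same proof shows that adding noise to every weight is a nearly optimal black-box method for linear objectives.

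## 1 Introduction

Many tasks in machine learning ask for a small feasible subset of a large ground set that maximizes a linear or submodular objective. Most are NP-hard, and approximation algorithms have been developed for a wide range of constraints. When the objective comes from personal data, the selected subset should also satisfy *differential privacy* (DP) (Dwork et al., 2006).

**Example 1.1.** A health agency must choose at most $k$ of $n$ screening tests, subject to public budget and compatibility rules. Each patient's record lists the tests that would benefit that patient. The agency owns a program that finds a 99%-optimal feasible selection for any weights on the tests. Can it use this program to make a good selection privately?

Without limits on running time, the exponential mechanism solves such problems with additive error $O(k\log n/\varepsilon)$ (McSherry & Talwar, 2007). Efficient algorithms have been found one constraint at a time: for cardinality constraints (Gupta et al., 2010; Mitrovic et al., 2017), matroids (Chaturvedi et al., 2021), and recently knapsacks (Zadicario & Milo, 2026). These algorithms keep essentially the ratio of a non-private algorithm and have error $\mathrm{poly}(k,\log n)/\varepsilon$. Each requires reworking the non-private analysis.

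This pattern suggests a general transfer theorem, which would supply a private counterpart for any approximation algorithm. We show that this hope fails in two ways.

**Linear objectives.** We construct a problem that is easy to approximate and can be solved privately in exponential time, but has no useful polynomial-time private algorithm. The objective is a sum of nonnegative weights, and the non-private algorithm works for all weights. Under cryptographic assumptions, this rules out even transformations that read the approximation algorithm's code. See row (i) of Table 1.

**Submodular objectives.** We next allow black-box access to an algorithm that nearly maximizes *every* monotone submodular function under the constraint. Without any assumption, we prove an exponential lower bound on the error, and a nearly tight bound when the private objective is linear. See rows (ii) and (iii).

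**Table 1.** Additive error for objectives of sensitivity 1. A *solver* is a non-private approximation algorithm, $k$ bounds the size of a feasible set, and $c>0$ is a constant.

| Objective | Access to solver | Solver ratio | Private ratio | Additive error | Reference | |
|---|---|---|---|---|---|---|
| Linear | Its code | $1-n^{-c}$ | $n^{-c}$ | $\ge n^{1/3-\eta}$, with $k\le n^\eta$ | Theorem 4.1 | (i) |
| Submodular | Black box | $1-n^{-c}$ | $n^{-c}$ | $\ge\min\{2^{n^c},1/(n\delta)\}$ | Theorem 4.2 | (ii) |
| Linear | Black box | $1-\gamma$ | Any constant | $\Omega(\sqrt n/\varepsilon)$, with $k=\lceil\ln^2n\rceil$ | Theorem 4.3 | (iii) |
| Linear | Black box | $\alpha$ | $\alpha$ | $\tilde O(\sqrt n/\varepsilon)$ | Proposition 3.2 | (iv) |
| Linear | Black box | $1$ | $1$ | $O(k^2\log n/\varepsilon)$ | Proposition 3.2 | (v) |

Our constraints are built for the proofs. The results limit general methods, and give no new lower bound for matroids or knapsacks.

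## 2 Related Work

**Differentially Private Submodular Maximization.** Gupta et al. (2010) initiated private combinatorial optimization and treated sums of bounded submodular functions. Mitrovic et al. (2017) considered general objectives of bounded sensitivity. Later work covers matroids (Rafiey & Yoshida, 2020; Chaturvedi et al., 2021) and knapsacks (Sadeghi & Fazel, 2021). For a knapsack constraint, Zadicario & Milo (2026) obtain ratio $1-1/e$ with error $\tilde O(k^{1.5}/\varepsilon)$, and ask about extensions to richer constraints.

**General Reductions.** Neel et al. (2019) build private algorithms from *exact* optimization oracles and ask how far this can go. They prove a barrier for the restricted class of perturbed empirical risk minimizers. Our black-box bounds hold for all algorithms, but concern approximate oracles, so they do not settle that question for exact ones. Reductions from approximation algorithms are known for Euclidean clustering (Ghazi et al., 2020) and for numerical estimates with tunable accuracy (Blocki et al., 2023).

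The closest analogue of our results is in mechanism design. Chawla et al. (2012) rule out black-box transformations into truthful mechanisms, also by hiding good feasible solutions. Dughmi & Roughgarden (2010) give such a transformation for fully polynomial approximation schemes (FPTASs).

**Lower Bounds.** Privacy causes computational hardness for query release (Dwork et al., 2009; Kowalczyk et al., 2016), learning (Bun et al., 2024), coresets (Ghazi et al., 2026), and voting (Hillebrand et al., 2026). We know of no earlier separation for linear objectives with a non-private algorithm that is accurate on all weights.

Our statistical arguments come from fingerprinting (Bun et al., 2014), with the Beta prior of Steinke & Ullman (2017). Our use of obfuscation follows Ishai et al. (2023), who combine it with list decoding and injective one-way functions. Hiding a codeword among random entries goes back to Juels & Sudan (2006).

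## 3 Preliminaries

**Differential Privacy.** A dataset $D$ is a tuple of $m$ records. Two datasets are neighbors if they differ in one record. An algorithm $\mathcal M$ is $(\varepsilon,\delta)$-DP if
$$\Pr[\mathcal M(D)\in T]\le e^\varepsilon\Pr[\mathcal M(D')\in T]+\delta$$
for all neighbors $D,D'$ and all events $T$. Throughout, $0<\varepsilon\le1$.

**Objectives and Constraints.** A constraint is a public down-closed family $\mathcal I$ of subsets of an $n$-element ground set $\mathcal N$, each of size at most $k$. We write $v(S)=\sum_{e\in S}v_e$.

In the *submodular setting*, each record is a monotone submodular function $2^{\mathcal N}\to[0,1]$, and $f_D$ is their sum. In the *linear setting*, the records are sets $R_j\subseteq\mathcal N$, and
$$f_D(S)=\frac1k\sum_{j=1}^m|R_j\cap S|.$$
Truncating each term $|R_j\cap S|/k$ at 1 changes no feasible value, so this is a special case of the submodular setting.

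Let $\mathrm{OPT}=\max_{S\in\mathcal I}f_D(S)$. An algorithm has *ratio $\alpha$ and error $E$* if $\mathbb Ef_D(S)\ge\alpha\,\mathrm{OPT}-E$ on every input. Infeasible outputs have value zero.

**Definition 3.1.** An *$\alpha$-solver* for $\mathcal I$ maps each nonnegative, rational-valued, monotone submodular function $h$ to a set $S\in\mathcal I$ with $h(S)\ge\alpha\max_{\mathcal I}h$.

A *black-box algorithm* knows $\mathcal N$, $k$ and $D$ and has unlimited time. It accesses $\mathcal I$ through calls to a membership oracle and a solver. A solver call specifies $h$ completely and returns only the resulting set. The algorithm's privacy and utility guarantees must hold for every constraint and every solver of the stated ratio.

Two simple perturbation arguments serve as baselines. The second adapts the analyses of Kalai & Vempala (2005) and Neel et al. (2019). Proofs are in Appendix A.

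**Proposition 3.2.** In the linear setting, one solver call on a linear function suffices for:

1. $(\varepsilon,\delta)$-DP, ratio $\alpha$ and error $O(\sqrt{n\log n\log(2/\delta)}/\varepsilon)$, given an $\alpha$-solver;
2. $(\varepsilon,0)$-DP, ratio $1$ and error $O(k^2\log n/\varepsilon)$, given an exact solver.

**Random Datasets.** For a finite set $U$ and $\rho\in(0,1]$, define a distribution $\mathcal D_\rho$ on records $R_1,\dots,R_m\subseteq U$. Draw independent $\theta_e\sim\mathrm{Beta}(\rho,1)$ for $e\in U$, and put $e$ in each record independently with probability $\theta_e$. Then
$$\mathbb E\theta_e\le\rho,\qquad \mathbb E\theta_e^2=\frac{\rho}{2+\rho}\ge\frac\rho3. \tag{1}$$
If $e$ lies in $c$ of $m'$ observed records, the posterior mean of $\theta_e$ is
$$\frac{\rho+c}{\rho+1+m'}. \tag{2}$$
Let $w_e$ be the fraction of records containing $e$. Let $D_{-j}$ be $D$ with $R_j$ replaced by $\varnothing$.

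**Cryptography.** An *indistinguishability obfuscator* $\mathsf{iO}$ is an efficient randomized map from circuits to circuits computing the same function. Obfuscations of equivalent circuits of equal size must be computationally indistinguishable (Barak et al., 2001). Jain et al. (2021) construct one from well-studied assumptions. All security is against polynomial-size circuits.

## 4 Challenges and Results

### 4.1 Linear Objective Functions

We give each individual some valuable feasible sets that cannot be found without that individual's record. A private algorithm can then almost never output any of them.

**The Solver Can Be Interrogated.** An algorithm may run the solver on any weights, and only its final output must be private. It could therefore learn from the answers until it finds a query that depends on no single record.

We make each individual's hidden sets a partition of that individual's record, so they reveal nothing new about the other records. The solver uses the sets of the individual whose record is heaviest. Regression to the mean ensures that this is essentially never an individual whose record the algorithm has not seen.

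**Obfuscation Protects Only Equivalent Programs.** Inputs that reveal an unseen individual's sets do exist, so we cannot simply delete these sets from the program. We arrange that every such input causes many local statistical deviations. From those deviations, a list decoder recovers a preimage of a one-way function.

**Main Result.** A *packing problem* is a set of valid instances, each a string of length $\mathrm{poly}(n)$ describing a constraint, with a polynomial-time membership test. Guarantees are required only on valid instances.

**Theorem 4.1.** Assume that indistinguishability obfuscation and injective one-way functions exist. For every $\eta>0$, there are $c>0$ and a packing problem with $k\le n^\eta$ such that, for infinitely many $n$:

1. A deterministic polynomial-time algorithm finds a $(1-n^{-c})$-approximate maximum-weight feasible set, for all nonnegative rational weights.
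2. In the linear setting, every polynomial-time $(1,1/n)$-DP algorithm with ratio $n^{-c}$ has error at least $n^{1/3-\eta}$.

For small $\eta$, part 1 cannot be strengthened to an FPTAS. An FPTAS is exact on polynomially bounded integer weights, so Proposition 3.2(2) would apply.

### 4.2 Submodular Objective Functions

**Stronger Queries.** A submodular query can lower the value of the particular sets already seen, forcing the solver to reveal others. We therefore use a different construction: a very large random family that is independent of the data.

**Room for a Hidden Label.** We show that every monotone submodular query has many near-optimal answers, unless it favors an already known set. By choosing among them, the solver can record any one-bit property of the query without the algorithm noticing. Privacy of the output then forces privacy of a summary of the query that produced it, and fingerprinting shows that this summary cannot be useful.

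**Main Results.**

**Theorem 4.2.** Let $c=1/11$, let $n$ be sufficiently large, and let $0\le\delta\le1/n$. Consider an $(\varepsilon,\delta)$-DP black-box algorithm for the submodular setting that uses a $(1-n^{-c})$-solver and makes at most $2^{n^c}$ calls. If it has ratio $n^{-c}$, its error is at least $\min\{2^{n^c},1/(n\delta)\}$.

**Theorem 4.3.** Fix $\alpha,\gamma\in(0,1)$. Let $k=\lceil\ln^2n\rceil$, $\varepsilon\ge1/n$ and $\delta\le\varepsilon/\sqrt n$. Consider an $(\varepsilon,\delta)$-DP black-box algorithm for the linear setting that uses a $(1-\gamma)$-solver and makes $\mathrm{poly}(n)$ calls. If it has ratio $\alpha$, its error is $\Omega(\sqrt n/\varepsilon)$.

For comparison, the exponential mechanism has error $O(n/\varepsilon)$ in the first theorem and $O(\log^3n/\varepsilon)$ in the second.

## 5 Linear Objective Functions

This section proves Theorem 4.1. Omitted proofs are in Appendix B. Fix an integer $a\ge2$, let $t$ be a large security parameter, and set
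$$m=t^a,\quad \ell=t^{16},\quad q=m^3,\quad n=\ell^3q,\quad k=2\ell^3,$$
$$A=t^{12},\qquad \xi=A\ell^2=t^{44},\qquad s=t^2\xi.$$

**The Constraint.** Divide $\mathcal N$ into $\ell$ *regions*. Each region is an array of *blocks* with $\ell$ rows and $m$ columns. Each block is an array of elements with $\ell$ rows and $m^2$ columns.

Draw $D=(R_1,\dots,R_m)$ from $\mathcal D_{1/t}$ on $\mathcal N$. For each individual $j$, draw an independent uniform cyclic shift for every row of every array. Adding the shift to the column index gives each block a *label* in $\mathbb Z_m$ and each element a *color* in $\mathbb Z_{m^2}$.

A *part of $j$* consists of the elements of $R_j$ that have a given color and lie in blocks with a given label. These $q$ parts partition $R_j$, and each has at most $\ell^3$ elements. We also fix a partition of $\mathcal N$ into $tq$ equal *public parts*. Define
$$\mathcal I=\{S:|S|\le2s\}\ \cup\ \{S:|S\setminus C|\le s\text{ for some part }C\},$$
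where $C$ ranges over both kinds of parts. This family is down-closed, and its sets have size at most $k$.

**The Instance.** For $u\in\{0,\frac1k,\dots,1\}^{\mathcal N}$, define the scores
$$\sigma_0=\frac{u(\mathcal N)}{tq}+5\xi,\qquad\sigma_j=\frac{u(R_j)}q\ \ (j\ge1),\qquad\sigma=\max_{0\le j\le m}\sigma_j.$$
We say that $u$ *exposes* individual $j$ if $\sigma_j=\sigma$, or if some part $C$ of $j$ has $u(C)>\sigma+3\xi$.

Let $P$ be the circuit that, on input $u$, lists all parts of all exposed individuals. If $j$ is not exposed, deleting $j$ from the construction leaves $P(u)$ unchanged. We pad $P$ to a polynomial size fixed in Lemma 5.4. The instance is $\tilde P=\mathsf{iO}(P)$, and the valid instances are all possible outcomes of this process.

**Algorithm 1** (non-private solver). Input: $\tilde P$ and weights $v\ge0$.

1. Let $H$ be the $s$ heaviest elements and $\tau=\min_{e\in H}v_e$. If $\tau=0$, return $H$.
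2. Let $u_e$ be $\min\{v_e/\tau,1\}$, rounded down to a multiple of $1/k$.
3. For each part $C$ that is public or listed by $\tilde P(u)$, form the union of $C$ with the $s$ heaviest elements outside $C$.
4. Return the best of these sets and the set of the $2s$ heaviest elements.

**Lemma 5.1.** On every valid instance:

1. If $|S|>2s$ and $|S\setminus C|\le s$ for a part $C$ of $j$, then $\mathbf 1_S$ exposes $j$. Hence membership in $\mathcal I$ can be decided from $\tilde P(\mathbf 1_S)$.
2. Algorithm 1 is a $(1-10/t^2)$-approximation.

**Exposing an Unseen Individual.** Fix $j$, and condition on the records and shifts of all other individuals. Let $c_e$ count the other records containing $e$. By (2), the record $R_j$ contains each $e$ independently with probability
$$p_e=\frac{c_e+1/t}{m+1/t}.$$

Call each block and each region a *cell*. For a block $b$, let $\omega_b$ consist of $R_j\cap b$ and $j$'s shifts for the rows of $b$. For a region, let it consist of $j$'s shifts for that region's rows of blocks. The $\omega_b$ are independent, and together they determine all of $j$'s data.

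Given $u$, let $\mu_b=m^{-2}\sum_{e\in b}u_ep_e\in[0,\ell]$ for each block $b$.

- A block $b$ *fires* if $u(R_j\cap b)>m^2\mu_b+Am$, or if the elements of some color in $R_j\cap b$ have total $u$-weight above $\mu_b+A$.
- A region *fires* if, for some label, the sum of $\mu_b$ over its blocks with that label exceeds $m^{-1}\sum_{b\text{ in the region}}\mu_b+A\ell$.

Whether a cell $b$ fires depends only on $u$, $p$ and $\omega_b$.

**Lemma 5.2.** For fixed $u$, each cell fires with probability at most $2m^2e^{-2t^8}$. For every outcome and every $u$ that exposes $j$, at least $A$ cells fire.

*Proof.* Each test compares a sum of independent variables with its mean. The three kinds of test involve $\ell m^2$ variables in $[0,1]$, $\ell$ variables in $[0,1]$, and $\ell$ variables in $[0,\ell]$, respectively. In each case Hoeffding's inequality gives $e^{-2A^2/\ell}=e^{-2t^8}$. A union bound over colors or labels proves the first claim.

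Suppose fewer than $A$ cells fire. Let $\mu=q^{-1}\sum_eu_ep_e=m^{-1}\sum_b\mu_b$. There are $\ell^2m$ blocks, each of size $\ell m^2$, so
$$\sigma_j\le\mu+\frac{\ell^2m\cdot Am+A\cdot\ell m^2}{q}\le\mu+\frac{2\xi}m. \tag{3}$$

A part $C$ of $j$ lies in $\ell^2$ blocks, with $\ell$ in each region. Non-firing blocks contribute total excess at most $\ell^2A$, and non-firing regions at most $\ell\cdot A\ell$. Each firing cell contributes at most $\ell^2$. Therefore
$$u(C)\le\mu+3\xi. \tag{4}$$

Let $\nu=u(\mathcal N)/(tq)$. Since $c_e\ge mp_e-1/t$, the scores of the other $m-1$ individuals sum to at least $m\mu-\nu$. One of them is thus at least $\mu+(\mu-\nu)/(m-1)$. If $\mu-\nu>2\xi$, this exceeds $\mu+2\xi/m$. Otherwise $\sigma_0=\nu+5\xi\ge\mu+3\xi$. In both cases $\sigma>\mu+2\xi/m$, so (3) and (4) show that $j$ is not exposed. ∎

We turn firing cells into a decoding procedure using the codes of Parvaresh & Vardy (2005).

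**Lemma 5.3.** There is a polynomial-time encoding $\mathrm{Enc}$ of messages $y\in\{0,1\}^t$, with one symbol per cell and an alphabet of size $\mathrm{poly}(t)$, with the following property. Given a set $W$ of at most $n^2$ cell–symbol pairs, a deterministic polynomial-time algorithm outputs a list containing every $y$ such that $(b,\mathrm{Enc}(y)_b)\in W$ for at least $A$ cells $b$.

**Lemma 5.4.** For every polynomial-time algorithm $\mathcal A$, the probability that $\mathcal A(\tilde P,D_{-j})$ outputs a vector exposing $j$ is negligible in $t$, uniformly in $j$.

*Proof.* Let $F$ be an injective one-way function on $\{0,1\}^t$. Generate the other individuals' data first. For each cell $b$ and symbol $z$, draw an independent table entry $T_b(z)$ with the distribution of $\omega_b$. Draw $y\in\{0,1\}^t$ uniformly, and give individual $j$ the data
$$\omega(y)=\big(T_b(\mathrm{Enc}(y)_b)\big)_b.$$
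This has the correct distribution. The tables and the other individuals' data are independent of $y$, and can be sampled efficiently up to negligible error.

Let $W(u)$ be the set of pairs $(b,z)$ such that cell $b$ would fire on $u$ if its data were $T_b(z)$. There are polynomially many pairs, so Lemma 5.2 gives $\mathbb E|W(u)|\le1$. By independence, $\Pr[|W(u)|\ge n^2]\le1/(n^2)!$. There are only $(k+1)^n$ inputs. Thus, except with negligible probability, $|W(u)|\le n^2$ for *all* $u$. Call such tables *good*.

Define $\mathrm{Dec}(u)$ to run the decoder of Lemma 5.3 on $W(u)$ and return a listed preimage of $F(y)$. It returns $\bot$ if there is none or if $|W(u)|>n^2$. By injectivity, the result is always $y$ or $\bot$. For good tables, Lemma 5.2 shows that the result is $y$ whenever $u$ exposes $j$.

Define a circuit $P'$ as follows. If $\mathrm{Dec}(u)=y'\ne\bot$, it evaluates $P$ using $\omega(y')$ as $j$'s data. Otherwise it evaluates $P$ with $j$ deleted. For good tables, $P'$ and $P$ agree on every input. Moreover, $P'$ can be built from the tables, the other individuals' data and $F(y)$, without knowing $y$. Pad both circuits to a common polynomial size that does not depend on $j$.

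Replacing $\mathsf{iO}(P)$ by $\mathsf{iO}(P')$ changes the success probability of $\mathcal A$ negligibly, since success can be tested with all the data as advice. After this replacement, the experiment can be run given only $F(y)$. If the tables are good and $\mathcal A$ outputs an exposing vector $u$, then $\mathrm{Dec}(u)$ inverts $F$. The success probability is therefore negligible. ∎

**Proof of Theorem 4.1.** Let $\mathcal M$ be a polynomial-time $(1,1/n)$-DP algorithm. Let $T_j$ be the family of sets $S$ such that $\mathbf 1_S$ exposes $j$. For each fixed outcome of the construction, privacy gives
$$\Pr[\mathcal M(\tilde P,D)\in T_j]\le e\Pr[\mathcal M(\tilde P,D_{-j})\in T_j]+1/n.$$
Average over the construction, apply Lemma 5.4, and sum over $j$. The output lies in $\bigcup_jT_j$ with probability at most $m/n+t^{-\omega(1)}\le t^{-2}$. Its value is always at most $m$.

By Lemma 5.1, any other feasible output has at most $2s$ elements outside some public part. These contribute at most $2sm/k=m/t^2$. A public part has $t^{47}$ elements, and the $w_e\in[0,1]$ are independent with mean at most $1/t$. Hoeffding's bound gives
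$$\mathbb E\max_{C\text{ public}}f_D(C)\le\frac mk\Big(t^{46}+\sqrt{t^{47}\ln n}\Big)\le\frac m{t^2}.$$
The expected value of the output is therefore at most $3m/t^2$.

On the other hand, averaging over the parts of individual 1 and using (1),
$$\mathbb E\,\mathrm{OPT}\ge\frac{\mathbb Ef_D(R_1)}q\ge\frac{nm}{3tqk}=\frac m{6t}.$$
Ratio at least $24/t$ thus forces error at least $m/t^2=t^{a-2}$.

Recall that $n=t^{48+3a}$ and $k=2t^{48}$. Choose $a$ so large that $k\le n^\eta$ and $t^{a-2}\ge n^{1/3-\eta}$. Take $c=1/(96+6a)$, so that $n^{-c}=t^{-1/2}$. This proves part 2 for all large $t$, and Lemma 5.1 proves part 1. ∎

## 6 Submodular Objective Functions

This section proves Theorems 4.2 and 4.3 together. Its notation is independent of Section 5, and omitted proofs are in Appendix C. Solutions will represent words, whose symbols are encoded as follows.

**Definition 6.1.** A *$\rho$-gadget* consists of a set $V$, an integer $b\ge0$, and subsets $X_z\subseteq V$ indexed by an alphabet $\Sigma$, with pairwise intersections of size at most $b$. For every $Z\subseteq\Sigma$ there must be a monotone submodular $\phi_Z:2^V\to[0,1]$ with
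$$\phi_Z(X_z)=1\ \ (z\in Z),\qquad\phi_Z(X_z)\le\rho\ \ (z\notin Z),\qquad\phi_Z(S)\le\rho\ \ (|S|\le b).$$

Singletons form a gadget, with $b=0$ and $\phi_Z(S)=\min\{1,|Z\cap S|\}$. The matroids of Balcan & Harvey (2018) give an exponentially larger alphabet.

**Lemma 6.2.** For each integer $\tau\ge8$ there is a $(2/\tau)$-gadget with $|V|\le2\tau^6$ and $\tau^{3\tau}\le|\Sigma|\le(2\tau^3)^\tau$.

Fix a $\rho$-gadget with $\rho\le1/4$, let $q=|\Sigma|$, and fix integers $r,t\ge2$. Set
$$K=2r\ln\frac{24}\rho,\qquad L=e^{K/(\rho r)}=\Big(\frac{24}\rho\Big)^{2/\rho},\qquad\kappa=\frac{\rho r}t,\qquad N=e^{K-\kappa}.$$
We assume
$$r\ge t^2\ln(rq),\qquad q\ge L\ln(10r). \tag{5}$$

The ground set consists of $r$ disjoint copies $V_1,\dots,V_r$ of $V$. A word $x\in\Sigma^r$ defines the set $S_x$ whose intersection with $V_i$ is $X_{x_i}$. A set $R\subseteq[r]\times\Sigma$ defines the record
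$$S\mapsto\frac1r\sum_{i=1}^r\phi_{\{z:(i,z)\in R\}}(S\cap V_i).$$
Let $\mu$ be the uniform measure on words.

**Proposition 6.3.** There is an absolute constant $C$ such that the following holds under (5). Let
$$1\le m\le\rho\min\big\{\sqrt{rq/L}/\varepsilon,\ 1/\delta,\ e^{\kappa/4}\big\}.$$
Let $\mathcal M$ be an $(\varepsilon,\delta)$-DP black-box algorithm for $m$ such records that uses a $(1-1/t)$-solver and makes $Q\le e^{\kappa/4}$ calls. If it has ratio $\alpha\ge C\rho$, its error is at least $\alpha m/10$.

**The Constraint.** Call $S$ *short* if $|S\cap V_i|\le b$ for all but at most $3\rho r$ indices $i$, and each remaining $S\cap V_i$ is contained in some $X_z$.

Let $\Gamma$ be a random multiset of labeled words, in which each member of $\Sigma^r\times\{0,1\}$ has an independent $\mathrm{Poisson}(N/q^r)$ multiplicity. We call its members *codewords*. The family $\mathcal I(\Gamma)$ consists of the short sets and all subsets of $S_x$ for codewords $x$.

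A non-short subset of $S_x$ determines more than $3\rho r$ symbols of $x$, and $q^{-3\rho r}\le e^{-3K}$. First-moment bounds now give two facts.

- **(a)** A fixed non-short set lies in a codeword with probability at most $2Ne^{-3K}\le2e^{-\kappa}$.
- **(b)** Some non-short set lies in two codewords with probability at most $(2N)^22^re^{-3K}\le4e^{-2\kappa}$.

**The Solver.** The next lemma says that slightly lowering the target value greatly increases the number of solutions.

**Lemma 6.4.** For every nonnegative monotone submodular $h$ and every $\lambda\ge0$,
$$\mu\{x:h(S_x)\ge(1-1/t)\lambda\}\ \ge\ (rq)^{-t}\,\mu\{x:h(S_x)\ge\lambda\}^{1-1/t}.$$

Let $\lambda_h$ be the largest $\lambda$ with $\mu\{h(S_x)\ge\lambda\}\ge e^{-K}$, and let $B_h=\{x:h(S_x)\ge(1-1/t)\lambda_h\}$. Since $K\ge6r$, Lemma 6.4 and (5) give
$$N\mu\{h(S_x)>\lambda_h\}\le e^{-\kappa},\qquad N\mu(B_h)\ge e^{K/t-t\ln(rq)-\kappa}\ge e^\kappa. \tag{6}$$

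A *test* $T$ is a set of pairs $(B,x)$ with $x\in B\subseteq\Sigma^r$, possibly together with a symbol $\bot$. Given $T$, let
$$Y_h=\big\{\big(x,\mathbf 1[(B_h,x)\in T]\big):x\in B_h\big\}.$$

Independently for each $h$, pick a uniformly random codeword $x$ from $\Gamma\cap Y_h$. On input $h$, the solver returns the best of the following sets, breaking ties in a fixed order:

- the set $S_x$;
- the short sets;
- the sets $S_{x'}$ of codewords with $h(S_{x'})>\lambda_h$.

If $\Gamma\cap Y_h$ is empty, it returns an optimum. Every outcome of these choices is a deterministic $(1-1/t)$-solver, because each codeword left out has value at most $\lambda_h$.

**Privacy Analysis.** We now simulate $\mathcal M$ without any oracle. The simulator keeps a multiset $\Gamma_0$, initially empty, and answers membership calls according to $\mathcal I(\Gamma_0)$.

On a solver call $h$, it draws $x$ uniformly from $B_h$, stores the pair $(B_h,x)$, and adds the corresponding member of $Y_h$ to $\Gamma_0$. It then answers as the solver would with codewords $\Gamma_0$ and pick $x$. We may assume that $\mathcal M$ never repeats a call.

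Suppose $\mathcal M$ outputs $S$. If $S$ is not short and $S\subseteq S_x$ for a stored pair $(B,x)$, the simulator outputs the first such pair. Otherwise it outputs $\bot$. Labels affect none of its answers, so its output does not depend on $T$.

**Lemma 6.5.** Let $\beta=10e^{-\kappa/4}$. For every $D$ and $T$, the real and simulated runs can be coupled so that the following holds with probability at least $1-\beta$. They produce the same set $S$, and the simulator outputs a pair exactly when $S$ is feasible and not short. Furthermore, the simulator is $(\varepsilon,\delta+4\beta)$-DP.

*Proof.* In hybrid $i$, simulate the first $i$ calls. Then draw an independent Poisson multiset $\Pi$ as above, and answer the remaining calls with the real oracles for $\Gamma=\Gamma_0+\Pi$. We compare the joint law of the transcript and $\Gamma$ in hybrids $i$ and $i+1$, given the history up to call $i+1$.

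For a membership call, the total variation distance is at most $2e^{-\kappa}$ by (a).

For a solver call $h$, the number $\nu$ of points of $\Pi$ in $Y_h$ is Poisson with mean $\Lambda\ge e^\kappa$. There are three sources of difference.

- The solver picks a point of $\Gamma_0$ with probability at most $\mathbb E[Q/(\nu+1)]\le Q/\Lambda$.
- Removing a uniformly chosen point of $\Pi\cap Y_h$ gives a uniform point of $Y_h$ and $\nu-1$ further independent uniform points. The distance between the laws of $\nu-1$ and $\nu$ is $\max_l\Pr[\nu=l]\le\Lambda^{-1/2}$. Up to this error, the remainder of $\Pi$ is a fresh Poisson multiset.
- By (6), a fresh multiset contains a word of value above $\lambda_h$ with probability at most $2e^{-\kappa}$.

Apart from these, the answer and $\Gamma$ are as in hybrid $i+1$, and the two runs continue identically. Consecutive hybrids are thus within $4e^{-\kappa/2}$, and the first and last are within $4e^{-\kappa/4}$.

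Now exclude the event in (b). Also exclude, by (a), the event that the output of the last hybrid is non-short and lies in a word of its independent $\Pi$. The total failure probability is at most $\beta$. Outside it, a feasible non-short $S$ lies in exactly one codeword, and this codeword was stored. Its label is 1 exactly when the simulator's output belongs to $T$.

Let $G$ be the family of non-short sets contained in a codeword of label 1. If $\bot\in T$, add all short and all infeasible sets to $G$. For every dataset, $\Pr[S\in G]$ in the real run is within $\beta$ of the probability that the simulator's output lies in $T$.

For fixed oracles and labels, $G$ is a fixed event, so the privacy inequality of $\mathcal M$ applies to it. Averaging over the oracles gives that inequality for $T$, with additive term $\delta+(1+e^\varepsilon)\beta\le\delta+4\beta$. ∎

**Utility Analysis.** We turn the simulator's output into a vector $u$ indexed by $[r]\times\Sigma$. For a pair $(B,x)$, let $p_i$ be the distribution of the $i$-th symbol of a uniform word of $B$, given that its first $i-1$ symbols agree with $x$. Set
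$$u(i,z)=p_i(z)\,\mathbf 1[p_i(z)\le L/q].$$
For $\bot$, set $u=0$. In all cases,
$$u\ge0,\qquad\|u\|_1\le r,\qquad\|u\|_2^2\le rL/q. \tag{7}$$
The next two lemmas show that a valuable word makes $u$ correlate with the data, while privacy prevents this.

**Lemma 6.6.** Fix $w\in[0,1]^{[r]\times\Sigma}$ and $B$ with $\mu(B)\ge e^{-K}$. With probability at least $1-2e^{-\kappa}$, a uniform $x\in B$ satisfies
$$\sum_iw(i,x_i)\le2\langle u,w\rangle+3\rho r.$$

**Lemma 6.7.** If $D\sim\mathcal D_\rho$ on $[r]\times\Sigma$, and $u$ is the output of an $(\varepsilon,\delta')$-DP algorithm that always satisfies (7), then
$$\mathbb E\langle u,w\rangle\le\rho r+3m\big(\varepsilon\sqrt{rL/q}+2\delta'r\big).$$

**Proof of Proposition 6.3.** Draw $D\sim\mathcal D_\rho$ independently of the oracles, and take $T=\varnothing$. Lemmas 6.5 and 6.7 and the bound on $m$ give $\mathbb E\langle u,w\rangle=O(\rho r)$.

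A short set has value at most $4\rho m$. A subset of $S_x$ has value at most $\rho m+\frac mr\sum_iw(i,x_i)$. The conclusion of Lemma 6.6 holds for all stored pairs except with probability $2Qe^{-\kappa}$. This probability and $\beta$ are both $O(\rho)$. The coupling therefore shows that the real output has expected value $O(\rho m)$.

It remains to bound $\mathrm{OPT}$. Since $w_e^2\le w_e/4+\mathbf 1[w_e>1/4]$ and $\mathbb Ew_e^2\ge\mathbb E\theta_e^2$, equation (1) gives $\Pr[w_e>1/4]\ge\rho/12$.

By a Chernoff bound, every position $i$ has at least $\rho q/24$ symbols $z$ with $w(i,z)>1/4$, except with probability $re^{-\rho q/96}\le0.1$. The words made of these symbols then have measure at least $e^{-K/2}$. The number of codewords among them is Poisson with mean at least $2e^{K/2-\kappa}\ge3$.

Thus $\mathrm{OPT}\ge m/4$ with probability at least $0.8$. The error is at least $\alpha m/5-O(\rho m)$, which is at least $\alpha m/10$ for large $C$. ∎

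**Proof of Theorem 4.2.** Use Lemma 6.2 with $\tau=\lfloor(n/2)^{1/10}\rfloor$, and set $\rho=2/\tau$, $t=\tau$ and $r=\tau^4$. Pad the ground set to size $n$ with elements that lie in no feasible set.

Here $L=(12\tau)^\tau$ and $\kappa=2\tau^2$. For large $\tau$ we have $q/L\ge e^{2\tau}$, and (5) holds. Apply Proposition 6.3 with $\alpha=n^{-1/11}$ and $m=\lfloor\rho\min\{e^\tau,1/\delta\}\rfloor$. The error is at least $\alpha\min\{e^\tau,1/\delta\}/(10\tau)$, which implies the stated bound. ∎

**Proof of Theorem 4.3.** Use singletons, with $r=k$, $q=\lfloor n/k\rfloor$, $t=\lceil1/\gamma\rceil$ and $\rho=\min\{\alpha/C,1/4\}$, and pad as above. Feasible sets have at most one element in each $V_i$, so on them the objective is exactly that of the linear setting.

Now $L$ is a constant, (5) holds for large $n$, and $e^{\kappa/4}$ is superpolynomial. Proposition 6.3 applies with $m=\Omega(\sqrt n/\varepsilon)$. ∎

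## 7 Conclusion

Under cryptographic assumptions, efficient approximability and private solvability do not together imply efficient private approximability, even for linear objectives. For submodular objectives, black-box access to an almost exact solver is not enough.

Three questions remain. First, the solver of Theorem 4.1 handles only linear objectives, while the solver of Theorem 4.2 is inefficient and hides its value queries. Neither theorem excludes a transformation that simulates an efficient value-oracle algorithm valid for all monotone submodular functions. Second, the exponent $1/3$ in Theorem 4.1 might be improvable to $1/2$. Third, it would be valuable to obtain a separation for a classical constraint, or from one-way functions alone.

## Appendix A: Proof of Proposition 3.2

Let $v=\sum_j\mathbf 1_{R_j}$.

For part 1, the vector $v$ has $\ell_2$-sensitivity $\sqrt n$. Apply the Gaussian mechanism, round to nonnegative integers $\hat v$, and call the solver. The error is at most $2\,\mathbb E\|\hat v-v\|_\infty$, which gives the bound.

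For part 2, call the solver on $v+\zeta$, where the $\zeta_e$ are independent and $\Pr[\zeta_e=i]\propto e^{-i\varepsilon/(3k^2)}$ for integers $i\ge1$. The error is at most $\mathbb E\|\zeta\|_\infty=O(k^2\log n/\varepsilon)$.

Suppose the solver returns $S$. All weights are positive, so every other feasible set misses an element of $S$. Passing to a neighboring vector $v'$ changes any comparison between two feasible sets by at most $2k$. Hence $S$ is the unique maximizer for $v'+\zeta+3k\mathbf 1_S$. This shift of $\zeta$ lowers its probability by a factor of at most $e^\varepsilon$, which proves privacy. ∎

## Appendix B: Proofs from Section 5

**Proof of Lemma 5.1.** For part 1, we have $|S|\le k$, so $u=\mathbf 1_S$ gives $\sigma\le k/q+5\xi\le6\xi$. Then $u(C)>s\ge9\xi\ge\sigma+3\xi$, so $j$ is exposed.

For part 2, $H$ is optimal if $\tau=0$. Otherwise, let $S$ be optimal. The algorithm finds an optimum unless $|S\setminus C|\le s$ for a part $C$ of an unexposed individual. In that case $u(C)\le\sigma+3\xi$, and
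$$\begin{aligned}v(S)&\le\sum_e(v_e-\tau)_++\sum_{e\in S}\min\{v_e,\tau\}\\&\le\big(v(H)-s\tau\big)+s\tau+\tau\big(u(C)+1\big)\ \le\ v(H)+\tau(\sigma+4\xi).\end{aligned}$$

Take an index attaining $\sigma$, using the public parts if it is 0. It has at least $q$ disjoint parts, all examined by the algorithm, with average $u$-weight at least $\sigma-5\xi$. One of them, $C'$, therefore satisfies
$$u(C'\setminus H)\ge\sigma-5\xi-s/q\ge\sigma-6\xi.$$
The output has weight at least $v(H\cup C')\ge v(H)+\tau(\sigma-6\xi)$. The loss is at most $10\xi\tau\le10v(H)/t^2\le10v(S)/t^2$. ∎

**Proof of Lemma 5.3.** Let $\mathbb F$ be a prime field of order between $n$ and $2n$, and identify the cells with distinct field elements. Fix an irreducible $\pi\in\mathbb F[X]$ of degree $t$, and a constant $d$ with $t^d>n^2$.

View $y$ as a polynomial of degree less than $t$, and let $y_i=y^{t^i}\bmod\pi$. Define
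$$\mathrm{Enc}(y)_b=(y_0(b),\dots,y_{d-1}(b))\in\mathbb F^d.$$

Given $W$, find by linear algebra a nonzero $G\in\mathbb F[Y_0,\dots,Y_{d-1}]$, of degree less than $t$ in each variable, that vanishes on every symbol appearing in $W$. It exists because $t^d>|W|$.

If $y$ has $A$ agreements, then $G(y_0(X),\dots,y_{d-1}(X))$ has $A$ roots and degree less than $dt^2\le A$, so it is zero. Thus $y$ is a root of $G(Y,Y^t,\dots,Y^{t^{d-1}})$ in the field $\mathbb F[X]/(\pi)$.

By uniqueness of base-$t$ expansions, this univariate polynomial is nonzero and has degree less than $t^d$. Since the characteristic is polynomially bounded, Berlekamp's algorithm finds all its roots in deterministic polynomial time. List those with coefficients in $\{0,1\}$. ∎

## Appendix C: Proofs from Section 6

**Proof of Lemma 6.2.** We verify the needed case of the Balcan–Harvey construction directly. Let $d=\tau^3$ and $b=2\tau^2$, and choose a prime $p\in[d,2d]$. Let $V=[d]\times\mathbb F_p$, and let the $X_z$ be the graphs of the $p^\tau$ polynomials of degree less than $\tau$. They have size $d$, and their pairwise intersections have size less than $\tau$.

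For $J\subseteq\Sigma\setminus Z$, put
$$g(J,S)=\Big|S\cup\bigcup_{z\in J}X_z\Big|-(d-b)|J|,\qquad\psi(S)=\min\Big\{d,\ \min_{|J|\le2\tau}g(J,S)\Big\}.$$
If $|J|=j\le2\tau$, then $g(J,\varnothing)\ge jb-\binom j2\tau\ge j\tau^2$. So $\psi$ is nonnegative and monotone, and any minimizer of value below $d$ has $|J|<\tau$.

Consider sets $S,S'$. If either has $\psi$-value $d$, the submodular inequality follows from monotonicity. Otherwise their minimizers satisfy $|J\cup J'|\le2\tau$, and it follows from
$$g(J,S)+g(J',S')\ge g(J\cup J',S\cup S')+g(J\cap J',S\cap S').$$

Taking $J=\varnothing$ gives $\psi(S)\le|S|$. For $z\notin Z$, taking $J=\{z\}$ gives $\psi(X_z)\le b$. For $z\in Z$, we have $g(J,X_z)\ge g(J,\varnothing)+d-|J|\tau\ge d$. Hence $\phi_Z=\psi/d$ has the required properties. ∎

**Proof of Lemma 6.4.** Assume $\lambda>0$ and that $U=\{x:h(S_x)\ge\lambda\}$ is nonempty. Let $B$ be the set on the left side of the inequality. For $x\in U$ and $I\subseteq[r]$, define the monotone submodular function
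$$g_x(I)=\min\Big\{\lambda,\ h\Big(S_x\cap\bigcup_{i\in I}V_i\Big)\Big\}.$$

Set $i_0=0$. For $j\in[t]$, let $i_j$ be the least $i\ge1$ with $g_x([i])\ge j\lambda/t$. Let $J_j$ consist of the positions strictly between $i_{j-1}$ and $i_j$, and add all positions after $i_t$ to $J_t$.

The increments $g_x([i])-g_x([i-1])$ over $i\in J_j$ sum to at most $\lambda/t$. Submodularity gives $g_x([r]\setminus J_j)\ge(1-1/t)\lambda$. By monotonicity, every word that agrees with $x$ outside $J_j$ belongs to $B$.

Some sequence $(i_1,\dots,i_t)$ is shared by at least an $r^{-t}$ fraction of $U$. By averaging, we can fix the symbols at these positions so that the words of $U$ with this sequence and these symbols form a set $U'$ with $\mu'(U')\ge r^{-t}\mu(U)$. Here $\mu'$ is the uniform measure on $\prod_j\Sigma^{J_j}$.

Let $U'_j$ be obtained from $U'$ by allowing arbitrary symbols in $J_j$. The Loomis–Whitney inequality states that $\prod_j\mu'(U'_j)\ge\mu'(U')^{t-1}$. So some $U'_j\subseteq B$ has $\mu'(U'_j)\ge\mu'(U')^{1-1/t}$. At most $t$ symbols were fixed, which gives $\mu(B)\ge q^{-t}(r^{-t}\mu(U))^{1-1/t}$. ∎

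**Proof of Lemma 6.6.** Call position $i$ *heavy* if $qp_i(x_i)>L$, and let $H$ count the heavy positions. The chain rule gives $\prod_iqp_i(x_i)=1/\mu(B)\le e^K$.

Let $Y=\prod_i\max\{1,1/(qp_i(x_i))\}$. Each factor has conditional mean at most 2, so $\mathbb EY\le2^r$. Moreover,
$$L^H\le\prod_i\max\{1,qp_i(x_i)\}\le e^KY.$$
By Markov's inequality, $H\le(K+r+\kappa)/\ln L\le2\rho r$ except with probability $e^{-\kappa}$.

Let $Z_i=w(i,x_i)\mathbf 1[i\text{ is not heavy}]$, and let $\bar Z_i$ be its mean given the earlier symbols. Then $\sum_i\bar Z_i=\langle u,w\rangle$. Since $e^y\le1+2y$ on $[0,1]$, successive conditioning gives $\mathbb E\exp\sum_i(Z_i-2\bar Z_i)\le1$.

Thus $\sum_iZ_i\le2\langle u,w\rangle+\kappa$ except with probability $e^{-\kappa}$. Add the two bounds and use $\kappa\le\rho r$. ∎

**Proof of Lemma 6.7.** This is the fingerprinting argument of Steinke & Ullman (2017). Let $Z_j=\langle u,\mathbf 1_{R_j}-\theta\rangle$, and define $Z'_j$ in the same way from a run on $D_{-j}$. Both lie in $[-r,r]$.

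Given $\theta$, the run on $D_{-j}$ is independent of $R_j$. Hence $\mathbb EZ'_j=0$ and $\mathbb E|Z'_j|\le\frac12\sqrt{rL/q}$. Fix $(\theta,D)$, apply privacy to the upper and lower tails, integrate, and then average. This gives
$$\mathbb EZ_j\le e^\varepsilon\,\mathbb E(Z'_j)_+-e^{-\varepsilon}\,\mathbb E(Z'_j)_-+2\delta'r\le\varepsilon\sqrt{rL/q}+2\delta'r.$$

Given $D$, the vector $u$ is independent of $\theta$. So (2) yields
$$\sum_j\mathbb EZ_j=\frac m{m+1+\rho}\,\mathbb E\big[(1+\rho)\langle u,w\rangle-\rho\|u\|_1\big].$$
Combine the two displays, using $m+1+\rho\le3m$ and $\|u\|_1\le r$. ∎
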